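\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Ave}{Ave}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Discrete parabolic actions]{A short proof of cocycle rigidity and splitting for discrete parabolic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the cocycle rigidity and splitting theorems of Damjanovi\'c and Tanis for parabolic $\Z^2$ actions on compact irreducible quotients of $SL(2,\R)\times SL(2,\R)$, including their Sobolev estimates. Invariant distributions and models of irreducible representations are replaced by one a priori inequality, which is proved by integration by parts.
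\end{abstract}

\maketitle

\section{Introduction}

The horocycle maps of the two factors of $SL(2,\R)\times SL(2,\R)$ generate a parabolic $\Z^2$ action on any quotient by a lattice. For irreducible cocompact lattices, Damjanovi\'c and Tanis \cite{DT} showed that every smooth cocycle over this action is cohomologous to a constant, and that an approximate cocycle is close to a true one. The analogous results for the $\R^2$ action are due to Mieczkowski \cite{M} and to Damjanovi\'c and Katok \cite{DK}, and rest on the work of Flaminio and Forni \cite{FF} on the horocycle flow.

Most of the analysis behind \cite{DT} is contained in the paper of Tanis \cite{T}, which classifies the invariant distributions of the horocycle map and solves its cohomological equation in each series of irreducible representations. Flaminio, Forni and Tanis \cite{FFT} gave a second approach through twisted equations for the flow. The simplest earlier treatment that we know is that of Tanis and Wang \cite{TW}, who also obtained nearly sharp exponents and a tame form of cocycle rigidity. They solve the twisted equations in a Fourier model common to all series, and use the Green operator of \cite{FF} for the untwisted equation.

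The proof below uses none of these results. For a cocycle, the mean ergodic theorem for one generator supplies approximate solutions of the equation for the other. So one never has to decide which functions are coboundaries for a single horocycle map. It is enough to bound a function, \emph{already known to be smooth}, in terms of its coboundary, and such a bound follows from the commutation relations of $sl(2,\R)$. The only facts about the lattice that we use are ergodicity and the spectral gap, both of which are also taken as known in \cite{DT}. Cocycle rigidity is proved without decomposing into irreducible representations.

Several ingredients have precedents. Up to the exponents, the inequalities of Section~\ref{s:transfer} are known from \cite{FF,T,FFT,TW}; the contribution here is their proof. In particular, \cite{TW} separates a term governed by the flow from the rest, and shows that the geodesic and horocycle directions are tame. Lemma~\ref{l:map} is a positive commutator argument in the tradition of Putnam and Mourre. See \cite{FRT} for unitary operators, and \cite{Ti} for spectral applications to horocycle flows. Trading horocycle derivatives for geodesic ones by means of the Casimir operator is familiar from Ratner \cite{Ra} and Ravotti \cite{Rav}. Ces\`aro means are a classical device for solving coboundary equations \cite{LS}, and assembling smoothness from separate directions is standard in higher rank rigidity \cite{KaS}.

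\subsection{The action and its coboundary operators}

Throughout, $\Gamma$ is an irreducible cocompact lattice in $G=SL(2,\R)\times SL(2,\R)$, and $M=G/\Gamma$. We fix $S,T>0$ and let $\Z^2$ act on $M$ through left translation by
\[
\alpha_1=\begin{pmatrix}1&S\\0&1\end{pmatrix}\times I,
\qquad
\alpha_2=I\times\begin{pmatrix}1&T\\0&1\end{pmatrix}.
\]
For a function $h$ on $M$ put
\[
u_ih=h\circ\alpha_i,\qquad L_ih=u_ih-h\qquad(i=1,2).
\]
We write $\|\cdot\|_r$ for the norm of the $L^2$ Sobolev space $W^r(M)$. The subscript in $C_0^\infty(M)$ and $L^2_0(M)$ indicates zero average. Constants may depend on $S$ and $T$.

\subsection{Results}

The main result, cocycle rigidity, is proved in Section~\ref{s:transfer}.

\begin{theorem}\label{transfer}
Suppose that $f,g\in C_0^\infty(M)$ and $L_1g=L_2f$. Then there is $P\in C_0^\infty(M)$ with
\[
L_1P=f,\qquad L_2P=g,
\]
and for every real $r\ge0$,
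\[
\|P\|_r\le C_{r,\Gamma}\|f\|_{2r+3}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{DT}, where the bound is by $\|f\|_{3r+6}$. In Section~\ref{s:split} the same a priori inequality yields the splitting.

\begin{theorem}\label{split}
Fix a real $r\ge0$. Given $f,g\in C_0^\infty(M)$, put $\phi=L_2f-L_1g$. Then there is $P\in C_0^\infty(M)$ with
\[
\|f-L_1P\|_r+\|g-L_2P\|_r\le C_{r,\Gamma}\|\phi\|_{3r+7},
\qquad
\|P\|_r\le C_{r,\Gamma}\|f\|_{3r+5}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{DT}, where the indices are $3r+10$ and $9r+25$. As in that statement, $P$ is chosen after $r$. Section~\ref{s:vf} treats coefficients in vector fields.

\section{Preliminaries}

\subsection{Representation spaces}

Let $\cH$ be a unitary representation of $SL(2,\R)$, not necessarily irreducible. The matrices
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
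V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
act as skew-symmetric operators on the space $\cH^\infty$ of smooth vectors. Put $u=e^U$ and $L=u-I$. The commutation relations read
\begin{equation}\label{e:comm}
\begin{gathered}
UX=(X-1)U,\qquad VX=(X+1)V,\qquad UV=VU+2X,\\
u^{-1}Xu=X+U.
\end{gathered}
\end{equation}
The Casimir operator $\Omega=X^2+X+VU$ is symmetric and commutes with the representation. Multiplying $VU=\Omega-X(X+1)$ on the left by $V^c$ gives
\begin{equation}\label{e:VU}
V^{c+1}U=\bigl(\Omega-(X+c)(X+c+1)\bigr)V^c ,
\end{equation}
and then, by induction,
\begin{equation}\label{e:prod}
V^cU^c=\prod_{i=0}^{c-1}\bigl(\Omega-(X+i)(X+i+1)\bigr).
\end{equation}

For an integer $k\ge0$, let $|v|_k^2=\sum_w\|wv\|^2$, where $w$ runs over the words of length at most $k$ in $U,X,V$, including the empty word. Define $[v]_k$ in the same way using only the letters $U,X$. By \eqref{e:comm}, every word of length at most $k$ is a linear combination of monomials $X^bV^cU^a$ with $a+b+c\le k$. Conjugation by $e^{tU}$ preserves both $sl(2,\R)$ and the span of $U,X$. Hence the operators $e^{tU}$, $0\le t\le1$, are uniformly bounded for $|\cdot|_k$ and for $[\cdot]_k$.

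We assume that $\cH$ has a spectral gap, in the form
\begin{equation}\label{e:gap}
\|v\|\le\kappa\,(\|Uv\|+\|Vv\|),\qquad v\in\cH^\infty .
\end{equation}
Such a $\kappa$ exists whenever $\cH$ has no almost invariant vectors. Indeed, $\|e^{tU}v-v\|\le|t|\|Uv\|$, the same holds for $V$, and these two subgroups generate $SL(2,\R)$. The constants implied by $\lesssim$ depend only on $\kappa$ and on the orders of differentiation. On $M$ they may also depend on $\Gamma$, $S$ and $T$.

\subsection{The induced action on $L^2_0(M)$}

We use two standard consequences of the irreducibility of $\Gamma$.
\begin{itemize}
\item \emph{Ergodicity} \cite{Mo}. Each $\alpha_i$ is ergodic. Equivalently, each $L_i$ is injective on $L^2_0(M)$.
\item \emph{Spectral gap} (see \cite[Introduction and Theorem 2]{KS}). Neither factor of $G$ has almost invariant vectors in $L^2_0(M)$. This is the gap for the two Casimir operators used in \cite[Section 2.1]{DT}.
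\end{itemize}

The group $G$ acts on functions by $(\gamma h)(x)=h(\gamma^{-1}x)$. Let $U_1,X_1,V_1$ be the operators by which the elements $-SU$, $X$, $-S^{-1}V$ of the first factor act. Define $U_2,X_2,V_2$ likewise, using $T$ and the second factor. These triples are images of $U,X,V$ under automorphisms of $SL(2,\R)$, and $u_i=e^{U_i}$. Thus the previous subsection applies to each factor, with $\cH=L^2_0(M)$ and $L=L_i$.

Let $\triangle_i=-(U_i^2+X_i^2+V_i^2)$ and $\triangle=\triangle_1+\triangle_2$. As $M$ is compact, we may take $\|h\|_r=\|(I+\triangle)^{r/2}h\|$. For integers $a,b\ge0$ put
\[
\|h\|_{a,b}^2=\sum_{w_1,w_2}\|w_1w_2h\|^2,
\]
where $w_1$ runs over the words of length at most $a$ in $U_1,X_1,V_1$, and $w_2$ over those of length at most $b$ in $U_2,X_2,V_2$. For integer $k$, the norm $\|h\|_k$ is equivalent to $\sum_{a+b=k}\|h\|_{a,b}$.

\section{Proof of Theorem \ref{transfer}}\label{s:transfer}

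We first bound a smooth vector $v$ in terms of $Uv$, and then $Uv$ in terms of $Lv$.

\begin{lemma}\label{l:flow}
For $v\in\cH^\infty$ and every integer $k\ge0$, we have $|v|_k\lesssim|Uv|_{k+2}$.
\end{lemma}

\begin{proof}
We must bound $\|X^bV^cU^av\|$ for $a+b+c\le k$. This is trivial if $a\ge1$, so let $a=0$.

By \eqref{e:VU}, $V^{c+1}U=(Z-(2c+1)X)V^c$, where $Z=\Omega-X^2-c(c+1)$. The operator $Z$ is symmetric and commutes with the skew-symmetric operator $X$, so $\operatorname{Re}\langle Zy,Xy\rangle=0$ for all smooth $y$. Therefore
\[
\|XV^cz\|\le\|V^{c+1}Uz\|,\qquad z\in\cH^\infty .
\]
For $b\ge1$ take $z=(X-c)^{b-1}v$. Then $V^cz=X^{b-1}V^cv$ and $Uz=(X-c-1)^{b-1}Uv$, whence
\begin{equation}\label{e:XV}
\|X^bV^cv\|\lesssim|Uv|_{b+c}\qquad(b\ge1,\ c\ge0).
\end{equation}

Only the vectors $V^cv$ remain. For $y=(X-1)V^cv$, the relations \eqref{e:comm} give
\begin{align*}
Vy&=XV^{c+1}v,\\
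Uy&=(X-2)V^cUv+c\,(X-2)(2X+c-1)V^{c-1}v .
\end{align*}
Applying \eqref{e:gap} to $y$ and using \eqref{e:XV}, we get
\[
\|V^cv\|\le\|XV^cv\|+\|y\|\lesssim|Uv|_{c+2}+c\,\|V^{c-1}v\| .
\]
The last term is absent for $c=0$, and induction on $c$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:map}
For $v\in\cH^\infty$ and every integer $m\ge0$, we have $[Uv]_m\lesssim[Lv]_{m+1}$.
\end{lemma}

\begin{proof}
Let $\cE_n$ be the span, in the enveloping algebra, of the words of length at most $n$ in $U,X$. It is spanned by the $X^bU^a$ with $a+b\le n$, it is closed under formal adjoints, and $U\cE_n=\cE_nU$. Put $\delta E=u^{-1}Eu-E$. Then
\[
\delta(X^{b+1}U^a)=\bigl((X+U)^{b+1}-X^{b+1}\bigr)U^a=(b+1)X^bU^{a+1}+\cdots,
\]
where the dots stand for monomials in $\cE_{a+b}U$ of degree less than $b$ in $X$. Induction on $b$ shows that $\cE_nU\subset\delta(\cE_{n+1})$. Since $U$ commutes with $u$, also $\cE_nU^2\subset\delta(\cE_{n+1}U)$.

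We have $[Uv]_m^2=\langle Dv,v\rangle$ with $D=\sum_w(wU)^*wU\in\cE_{2m}U^2$. Write $D=\delta E$ with $E\in\cE_{2m+1}U$. Both $E$ and $E^*$ are sums of products from $\cE_{m+1}\cdot\cE_mU$. Moving the first factor across the inner product gives, for smooth $y$ and $z$,
\[
|\langle Ey,z\rangle|+|\langle Ez,y\rangle|\lesssim[Uy]_m\,[z]_{m+1}.
\]
Since $u$ is unitary and $[Uuv]_m\lesssim[Uv]_m$, it follows that
\begin{align*}
[Uv]_m^2&=\langle Euv,uv\rangle-\langle Ev,v\rangle\\
&=\langle ELv,uv\rangle+\langle Ev,Lv\rangle\lesssim[Uv]_m\,[Lv]_{m+1}.\qedhere
\end{align*}
\end{proof}

Together the two lemmas give the a priori inequality.

\begin{proposition}\label{p:apriori}
For $v\in\cH^\infty$ and every integer $k\ge0$,
\[
|v|_k\lesssim|Lv|_{\max(2,\,2k+1)} .
\]
\end{proposition}

\begin{proof}
The operators
\[
A=\int_0^1e^{tU}\,dt,\qquad B=\int_0^1(t-1)e^{tU}\,dt
\]
are bounded for every $|\cdot|_n$ and commute with each other and with $U$, $L$ and $\Omega$. They satisfy $UA=L$ and $UB=I-A$. Hence
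\[
v=\sum_{i=0}^k(I-A)^iAv+U^{k+1}z,\qquad z=B^{k+1}v .
\]
The sum is controlled by Lemma~\ref{l:flow}, which gives $|Av|_k\lesssim|Lv|_{k+2}$. For the last term, let $a+b+c\le k$. By \eqref{e:prod},
\[
X^bV^cU^a\cdot U^{k+1}=X^b(V^cU^c)U^{a+k-c}\,U\in\sum_{j=0}^k\cE_{2k-2j}\,U\,\Omega^j .
\]
So $|U^{k+1}z|_k\lesssim\sum_j[U\Omega^jz]_{2k-2j}$. Applying Lemma~\ref{l:map} to each $\Omega^jz$, we obtain
\begin{equation}\label{e:fine}
|v|_k\lesssim|Lv|_{k+2}+\sum_{j=0}^k\bigl[\Omega^jB^{k+1}Lv\bigr]_{2k-2j+1}.
\end{equation}
As $\Omega$ has order two, the last sum is $\lesssim|Lv|_{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Define functions in $C_0^\infty(M)$ by
\[
P_N=-\frac1N\sum_{n=1}^N\sum_{j=0}^{n-1}u_2^jg .
\]
Because $L_1g=L_2f$, the inner sums telescope after applying $L_1$:
\[
L_1P_N=f-\frac1N\sum_{n=1}^Nu_2^nf .
\]
Every word $w_1$ in $U_1,X_1,V_1$ commutes with $u_2$. The mean ergodic theorem, applied to the functions $w_1f\in L^2_0(M)$, therefore gives $\|L_1P_N-f\|_{k,0}\to0$ for every $k$. By Proposition~\ref{p:apriori} applied to $P_N-P_{N'}$, the sequence $(P_N)$ is Cauchy in every norm $\|\cdot\|_{k,0}$. Its limit $P\in L^2_0(M)$ satisfies $L_1P=f$, and $\triangle_1^kP\in L^2(M)$ for all $k$. Moreover
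\[
L_1(L_2P-g)=L_2f-L_1g=0,
\]
so $L_2P=g$ by ergodicity.

Exchanging the factors, we get $P'\in L_0^2(M)$ with $L_2P'=g$ and $\triangle_2^kP'\in L^2(M)$ for all $k$. By ergodicity, $P'=P$. The operator $\triangle_1^k+\triangle_2^k$ is elliptic of order $2k$, so $P$ is smooth.

Finally, apply Proposition~\ref{p:apriori}, for the first factor, to $w_2P$, where $w_2$ is a word in $U_2,X_2,V_2$. Since $L_1w_2P=w_2f$, this gives
\[
\|P\|_{a,b}\lesssim\|f\|_{\max(2,2a+1),\,b}.
\]
Thus $\|P\|_k\lesssim\|f\|_{2k+1}$ for all integers $k\ge1$. For real $r\ge0$ take $k=\lfloor r\rfloor+1$.
\end{proof}

\section{Proof of Theorem \ref{split}}\label{s:split}

As in \cite{DK,DT}, we project $f$ onto the coboundaries of the first generator, by an operator that commutes with the second. In those papers the projection is built from vectors dual to the invariant distributions. Here an orthogonal projection suffices, once we know how the loss of derivatives depends on the Casimir operator.

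\begin{lemma}\label{l:casimir}
Suppose that $\Omega$ acts on $\cH$ as a scalar $\omega$, and put $\lambda=(1+|\omega|)^{1/2}$. For $v\in\cH^\infty$ and every integer $k\ge0$, uniformly in $\omega$,
\begin{enumerate}
\item[(i)] $\lambda|v|_k\lesssim|v|_{k+1}$,
\item[(ii)] $|v|_k\lesssim\lambda^k|Lv|_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every word $w$ we have $|\omega|\,\|wv\|^2=|\langle\Omega wv,wv\rangle|\lesssim|wv|_1^2$.

(ii) By \eqref{e:prod} and induction on $b$, the power $X^b$ is a linear combination of elements $\Omega^iX^eV^cU^c$ with $e\in\{0,1\}$ and $2i+e+2c\le b$. So the sum in \eqref{e:fine} is controlled by the terms
\[
\|\Omega^jX^eV^cU^aB^{k+1}Lv\|,\qquad e\le1,\quad c\le a,\quad 2j+e+c+a\le2k+1 .
\]
Put $a'=\max(a-k-1,0)$. Since $B$ and $UB=I-A$ are bounded for every $|\cdot|_n$, such a term is $\lesssim\lambda^{2j}|Lv|_{e+c+a'}$. We have $j+e+c+a'\le k+1$. For $a'=0$ this holds because $j+c\le k$, and for $a'>0$ it follows from the last constraint above. By (i), the term is $\lesssim\lambda^j|Lv|_{k+1}\le\lambda^k|Lv|_{k+1}$.
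\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Theorem~\ref{transfer} we may assume $\phi\ne0$. Let $k=\lceil r\rceil$.

As $M$ is compact, $L^2_0(M)$ is a direct sum of irreducible representations $\cH_1\otimes\cH_2$ of $G$. This sum is orthogonal for every norm $\|\cdot\|_{a,b}$. On a summand, that norm is the norm of the Hilbert tensor product $W^a(\cH_1)\otimes W^b(\cH_2)$, where $W^a(\cH_i)$ is the completion of $\cH_i^\infty$ for $|\cdot|_a$. Each $\cH_i$ inherits \eqref{e:gap} from $L_0^2(M)$ with the same $\kappa$, and Lemma~\ref{l:casimir} applies to it with some $\lambda=\lambda_i$. We first work in one summand, and keep the names $f,g,\phi$ for the components.

Let $\Pi_i$ be the orthogonal projection of $W^{k+2}(\cH_i)$ onto the closure of $L_i\cH_i^\infty$. By Lemma~\ref{l:casimir}(ii), the map $L_iv\mapsto v$ extends continuously to this closure, with values in $W^k(\cH_i)$. Composing it with $\Pi_i$ gives an operator $K_i:W^{k+2}(\cH_i)\to W^k(\cH_i)$ such that
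\[
K_iL_i=I,\qquad L_iK_i=\Pi_i,\qquad\|K_i\|\lesssim\lambda_i^k .
\]
Let these operators act on the tensor product, where those with index $1$ commute with those with index $2$. Set $P=K_1f$. Since $(I-\Pi_1)L_1=0$,
\begin{align*}
L_2P-g&=K_1(L_2f-L_1g)=K_1\phi,\\
f-L_1P&=K_2L_2(I-\Pi_1)f=K_2(I-\Pi_1)\phi .
\end{align*}
Using Lemma~\ref{l:casimir}(i) to absorb the powers of $\lambda_i$, we find
\begin{align*}
\|P\|_{k,k}&\lesssim\lambda_1^k\|f\|_{k+2,k}\lesssim\|f\|_{2k+2,k},\\
\|g-L_2P\|_{k,k}&\lesssim\lambda_1^k\|\phi\|_{k+2,k}\lesssim\|\phi\|_{2k+2,k},\\
\|f-L_1P\|_{k,k}&\lesssim\lambda_2^k\|\phi\|_{k+2,k+2}\lesssim\|\phi\|_{k+2,2k+2}.
\end{align*}

Summing the squares over all summands gives $P\in W^k(M)$ of zero average with
\[
\|P\|_k\lesssim\|f\|_{3k+2},\qquad\|f-L_1P\|_k+\|g-L_2P\|_k\lesssim\|\phi\|_{3k+4}.
\]
Now replace $P$ by the smooth function $e^{-t\triangle}P$. This does not increase $\|P\|_k$. Since $\phi\ne0$ and the $L_i$ are bounded on $W^k(M)$, the second bound persists, with twice the constant, for small $t>0$. As $r\le k\le r+1$, the theorem follows.
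\end{proof}

\section{Coefficients in vector fields}\label{s:vf}

For completeness we pass to vector fields, by the triangular reduction of \cite{DK,DT}. Write vector fields in the frame $U_i,X_i,V_i$ ($i=1,2$), and let $\Ave F$ be the constant field obtained by averaging the coordinates of $F$. Regarding a vector field $H$ as an operator on functions, put $\LL_iH=u_iHu_i^{-1}-H$. The operators $\LL_1$, $\LL_2$ and $\Ave$ commute.

\begin{proposition}\label{p:vf}
Fix $r\ge0$. Given smooth vector fields $F,Y$, put $\Phi=\LL_2F-\LL_1Y$. There are smooth vector fields $H,\tilde F,\tilde Y$ such that
\begin{gather*}
F=\Ave F+\LL_1H+\tilde F,\qquad Y=\Ave Y+\LL_2H+\tilde Y,\\
\|\tilde F\|_r+\|\tilde Y\|_r\lesssim\|\Phi\|_{27r+91},\qquad\|H\|_r\lesssim\|F\|_{27r+91}.
\end{gather*}
In particular, averaging identifies the first cohomology with coefficients in smooth vector fields with the first cohomology with coefficients in constant vector fields.
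\end{proposition}

\begin{proof}
We may assume $\Ave F=\Ave Y=0$. Let $\fg_0=0$, and obtain $\fg_1\subset\fg_2\subset\fg_3$ by adjoining first $U_1,U_2$, then $X_1,X_2$, then $V_1,V_2$. The operator $\LL_i$ preserves the fields with values in $\fg_j$, and acts as $L_i$ on their two coordinates in $\fg_j/\fg_{j-1}$. Put $\sigma(r)=3r+7$, so that the third iterate is $\sigma^3(r)=27r+91$. We prove the statement for $\fg_j$-valued fields, with index $\sigma^j(r)$, by induction on $j$. The case $j=0$ is trivial.

Let $s=\sigma^{j-1}(r)$. Apply Theorem~\ref{split}, with $s$ in place of $r$, to each of the two coordinates in $\fg_j/\fg_{j-1}$, taking real parts if the data are real. The resulting functions $P$, $f-L_1P$ and $g-L_2P$ are the coordinates of fields $H_0$, $F_0$ and $Y_0$ with
\[
\|F_0\|_s+\|Y_0\|_s\lesssim\|\Phi\|_{\sigma(s)},\qquad\|H_0\|_s+\|F_0\|_s\lesssim\|F\|_{\sigma(s)} .
\]
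The fields $F'=F-\LL_1H_0-F_0$ and $Y'=Y-\LL_2H_0-Y_0$ have zero average and take values in $\fg_{j-1}$. They satisfy $\|F'\|_s\lesssim\|F\|_{\sigma(s)}$ and
\[
\|\LL_2F'-\LL_1Y'\|_s=\|\Phi-\LL_2F_0+\LL_1Y_0\|_s\lesssim\|\Phi\|_{\sigma(s)} .
\]
Apply the induction hypothesis to $(F',Y')$, and add $H_0,F_0,Y_0$ to the three fields that it provides.

When $\Phi=0$ we get $\tilde F=\tilde Y=0$, so every cocycle is cohomologous to its average. If a constant cocycle is the coboundary of $H$, it is also the coboundary of $\Ave H$. This proves the last assertion.
\end{proof}

\begin{remark}
When $\Phi\ne0$, the field $H$ above depends on $r$, as does $P$ in Theorem~\ref{split} and in \cite[Theorem 1.2]{DT}. Proposition 5.2 of \cite{DT} is worded with one $H$ for all $r$, and we do not claim that form of it.
\end{remark}

\end{document}
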